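\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Tol}{\mathcal T}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\spd}{spd}
\DeclareMathOperator{\pd}{pd}

\title[Collapsibility of unions and projections]{Collapsibility of unions, projections and tolerance complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai and Meshulam bounded the Leray numbers of unions and projections of simplicial complexes. We show that Wegner's collapsibility number also stays bounded under both operations, independently of the number of vertices. In particular, the union of an $a$-collapsible and a $b$-collapsible complex is $\bigl(a+\binom{b+2}{2}\bigr)$-collapsible. We then prove that, for fixed $d$, the largest collapsibility number of the $t$-tolerance complex of a $d$-collapsible complex has order $t^d$. This establishes a conjecture of Kim and Lew up to a factor depending only on $d$. These results rest on the fact that a simplex $\binom{d+2}{2}$-collapses onto each of its $d$-collapsible subcomplexes. The same argument bounds the Stanley projective dimension of the quotient by a monomial ideal in terms of that of the ideal.
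\end{abstract}

\maketitle

\section*{Introduction}

The intersection pattern of a finite family of sets is recorded by a simplicial complex, its nerve, and many theorems of Helly type are consequences of combinatorial or topological properties of this complex (see the survey \cite{Tan}). Two such properties go back to Wegner \cite{Weg}. A complex is {\it $d$-collapsible} if it can be emptied by repeatedly choosing a face with at most $d$ vertices that lies in only one facet, and deleting all the faces that contain it. It is {\it $d$-Leray} if its induced subcomplexes have no reduced homology in dimensions $\geq d$. The least values of $d$ for a complex $X$ are its {\it collapsibility number} $C(X)$ and its {\it Leray number} $L(X)$. Wegner proved that nerves of convex sets in $\R^d$ are $d$-collapsible, and that $L(X)\leq C(X)$. The difference $C(X)-L(X)$ can be arbitrarily large \cite{MT}.

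\smallskip
The behavior of the Leray number under the basic operations is well understood. Kalai and Meshulam proved in \cite{KM1} that
\begin{equation}\label{KM}
L(X\cap Y)\leq L(X)+L(Y)\qquad\text{and}\qquad L(X\cup Y)\leq L(X)+L(Y)+1\,.
\end{equation}
In \cite{KM2} they showed that the image of $X$ under a projection whose fibers have at most $r$ points has Leray number at most $rL(X)+r-1$. This extends Amenta's theorem \cite{Ame} on disjoint unions of convex sets. For the collapsibility number, the first inequality in (\ref{KM}) was obtained by Khmelnitsky \cite{Khm}. For unions and projections the proofs of Kalai and Meshulam are homological and provide no collapses. As far as we know, it was open whether $C(X\cup Y)$ is bounded by any function of $C(X)$ and $C(Y)$, and likewise for projections.

\smallskip
The same difficulty appears in Helly theorems with tolerance, introduced in \cite{MO}. The {\it $t$-tolerance complex} $\Tol_t(K)$ consists of the sets that become faces of $K$ after deleting at most $t$ elements. Kim and Lew conjectured in \cite{KL} that
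\begin{equation}\label{KLconj}
C(K)\leq d\quad\Longrightarrow\quad C(\Tol_t(K))\leq \eta(d+1,t+1)-1\,,
\end{equation}
where $\eta$ is the Erd\H{o}s--Gallai number (see Example~\ref{lower}), and they made the same conjecture for Leray numbers. Using the second inequality in (\ref{KM}), they bounded the Leray number of $\Tol_t(K)$ in terms of $t$ and $C(K)$. Selvaraja \cite{Sel} has recently proved the Leray version for flag complexes and $t\leq 3$. We know of no earlier bound on the collapsibility number of $\Tol_t(K)$ in terms of $t$ and $C(K)$.

\smallskip
Our purpose is to solve these three boundedness problems. Section~\ref{pre} translates collapses into ordered partitions into intervals. In section~\ref{nonfaces} we treat the family of non-faces of a $d$-collapsible complex, on which everything else depends. We show that it can be removed from the full simplex by $\binom{d+2}{2}$-collapses (Theorem~\ref{key}). The main results are in section~\ref{main}. We prove that
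$$
C(X\cup Y)\leq C(X)+\binom{C(Y)+2}{2}
$$
(Theorem~\ref{union}), and that a projection of a $d$-collapsible complex with fibers of size at most $r$ is $(r!\,(d+1)^r-1)$-collapsible (Theorem~\ref{projection}). We also prove that (\ref{KLconj}) holds up to a factor depending only on $d$, as well as up to the factor $(d+2)(d+t+1)/2$ (Theorem~\ref{tolerance}). The last section contains the consequences for the Stanley depth of monomial ideals.

\smallskip
The bounds for unions and projections are weaker than their Leray counterparts, and we do not know whether this loss is necessary. In particular, we decide neither the inequality $C(X\cup Y)\leq C(X)+C(Y)+1$ nor the exact form of (\ref{KLconj}).

\section{Preliminaries}\label{pre}

\subsection{Complexes, collapses and projections}

A {\it complex} on a finite set $V$ is a family $K\subseteq 2^V$ closed under taking subsets. The {\it void} complex $K=\emptyset$ is allowed, and an element of $V$ need not belong to any face. We write
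$$
N(K):=2^V\setminus K
$$
for the family of {\it non-faces}, and $h(K)$ for the largest size of a minimal non-face, with $h(2^V):=0$. The complex is {\it flag} if $h(K)\leq 2$. For $A\subseteq B\subseteq V$, the {\it interval} $[A,B]$ is the family of all $\sigma$ with $A\subseteq\sigma\subseteq B$, and $A$ is its {\it bottom}.

If a face $A$ with $|A|\leq d$ lies in a unique facet $B$, possibly equal to $A$, then deleting $[A,B]$ from $K$ is a {\it $d$-collapse}. Thus $C(K)$ is the least $d\geq 0$ such that a sequence of $d$-collapses leads from $K$ to the void complex.

Leray numbers are taken with rational coefficients. A minimal non-face $E$ with $|E|\geq2$ induces a sphere of dimension $|E|-2$. Together with Wegner's inequality \cite{Weg}, this gives
\begin{equation}\label{helly}
h(K)\leq L(K)+1\leq C(K)+1\,.
\end{equation}

\begin{definition}
Let $X$ be a complex on $V$ and let $\pi\colon V\to W$ be a map that is injective on each face of $X$. Set $\pi(X):=\{\pi(\sigma):\sigma\in X\}$. A {\it lift} of $\tau\subseteq W$ is a face $\sigma\in X$ with $\pi(\sigma)=\tau$. We call $\pi$ an {\it $r$-projection} of $X$ if every nonempty subset of $W$ has at most $r$ lifts.
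\end{definition}

Equivalently, every fiber of the induced map on geometric realizations has at most $r$ points.

\begin{theorem}[\cite{KM2}]\label{KMproj}
If $\pi$ is an $r$-projection of $X$, with $r\geq1$, then $L(\pi(X))\leq rL(X)+r-1$.
\end{theorem}

We will only use the consequence $h(\pi(X))\leq r(C(X)+1)$, which follows from (\ref{helly}).

\subsection{Ordered partitions into intervals}

It will be convenient to collapse families of sets that are not complexes.

\begin{definition}
An ordered partition $Q=Q_1\sqcup\cdots\sqcup Q_m$ of a family $Q\subseteq 2^V$ is {\it admissible} if
$$
\sigma\in Q_i,\quad \sigma'\in Q_j,\quad \sigma\subseteq\sigma'\quad\Longrightarrow\quad j\leq i\,.
$$
Empty parts are allowed and will be ignored. A {\it $d$-sequence} for $Q$ is an admissible partition into intervals whose bottoms have at most $d$ elements. We denote by $c(Q)$ the least $d\geq 0$ for which $Q$ has a $d$-sequence.
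\end{definition}

The number $c(Q)$ exists, since one can list the members of $Q$ by decreasing size. Only the empty family has a $(-1)$-sequence.

\begin{remark}\label{dictionary}
Let $Y\subseteq X$ be complexes. If $[A_1,B_1],\ldots,[A_m,B_m]$ is a $d$-sequence for $X\setminus Y$, then every face of $X$ containing $A_1$ lies outside $Y$, hence in $[A_1,B_1]$. Deleting this interval is therefore a $d$-collapse, and we can continue with the next one. Conversely, the intervals deleted by a sequence of $d$-collapses from $X$ to $Y$ form a $d$-sequence. Hence $X$ $d$-collapses onto $Y$ if and only if $c(X\setminus Y)\leq d$, and $C(X)=c(X)$. In particular, for a $d$-sequence of $X$, each family
$$
X_j:=[A_{j+1},B_{j+1}]\sqcup\cdots\sqcup[A_m,B_m]\qquad(0\leq j\leq m)
$$
is a $d$-collapsible complex.
\end{remark}

For a family $Q\subseteq 2^V$ and disjoint subsets $F,W$ of $V$, set
$$
Q(F,W):=\{\tau\subseteq W: F\cup\tau\in Q\}\,.
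$$
When $Q$ is a complex, this is the link of $F$ restricted to $W$, and we regard it as a complex on $W$. The following rules will be used throughout. For complexes, the rules on intersections, links and restrictions are known from \cite{Khm} and \cite{Weg}.

\begin{lemma}\label{rules}
Let $Q,Q'\subseteq 2^V$ and let $F,W,Z$ be pairwise disjoint subsets of $V$.
\begin{enumerate}
\item\label{refine} If $Q=Q_1\sqcup\cdots\sqcup Q_m$ is admissible, then $c(Q)\leq\max_i c(Q_i)$.
\item\label{meet} $c(Q\cap Q')\leq c(Q)+c(Q')$.
\item\label{minor} Given a $d$-sequence $([A_i,B_i])_i$ for $Q$, keep the indices $i$ for which $[A_i,B_i]$ meets $[F,F\cup W]$. The corresponding intervals $[A_i\setminus F,B_i\cap W]$ form a $d$-sequence for $Q(F,W)$.
\item\label{lift} If $R\subseteq 2^W$, then $c(\{F\cup\tau\cup\zeta:\tau\in R,\ \zeta\subseteq Z\})\leq |F|+c(R)$.
\item\label{disjoint} For $d\geq1$, a union of $d$-collapsible complexes on pairwise disjoint sets is $d$-collapsible.
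\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{refine}): Concatenate sequences for $Q_1,\ldots,Q_m$.

(\ref{meet}): Take sequences $([A_i,B_i])_i$ for $Q$ and $([A'_j,B'_j])_j$ for $Q'$. Their pairwise intersections, ordered lexicographically, form an admissible partition of $Q\cap Q'$. Each of them is empty or equal to $[A_i\cup A'_j,B_i\cap B'_j]$.

(\ref{minor}): These intervals are the nonempty preimages of the $[A_i,B_i]$ under the map $\tau\mapsto F\cup\tau$, which preserves inclusions.

(\ref{lift}): In a sequence for $R$, replace each $[A,B]$ by $[F\cup A,F\cup B\cup Z]$.

(\ref{disjoint}): In a $d$-sequence for a nonvoid complex $K$, the last interval has the form $[\emptyset,\{b_1,\ldots,b_k\}]$. Replacing it by the intervals $[\{b_i\},\{b_i,\ldots,b_k\}]$ for $i=1,\ldots,k$ gives a $d$-sequence for $K\setminus\{\emptyset\}$. Concatenate these sequences over the nonvoid complexes in the union and, if there is any, finish with $\{\emptyset\}$.
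\end{proof}

\section{Non-faces of a collapsible complex}\label{nonfaces}

For integers $d\geq -1$ and $h\geq 0$, set
$$
\varphi(d,h):=\sum_{0\leq i<\min\{h,d+1\}}(d+1-i)\,.
$$
Then $\varphi(d,h)=0$ if $d=-1$ or $h=0$, and otherwise
\begin{equation}\label{recursion}
\varphi(d,h)=d+1+\varphi(d-1,h-1)\,.
\end{equation}
This section is devoted to the next statement, which we will deduce from Lemmas~\ref{pieces} and~\ref{drop}.

\begin{theorem}\label{key}
If a complex $K$ on $V$ has a $d$-sequence and $h(K)\leq h$, then
$$
c(N(K))\leq\varphi(d,h)\leq\min\left\{\binom{d+2}{2},\ h(d+1)\right\}.
$$
In particular, the simplex $2^V$ $\binom{d+2}{2}$-collapses onto each of its $d$-collapsible subcomplexes.
\end{theorem}

Let $K$ be a nonvoid complex on $V=[n]:=\{1,\ldots,n\}$, and fix a $d$-sequence $[A_1,B_1],\ldots,[A_m,B_m]$ for $K$. We read the elements of a non-face in increasing order and stop when we leave $K$. More precisely, for $\sigma\in N(K)$ let $u(\sigma)$ be the least $u$ such that $\sigma\cap[u]\notin K$. Since $\emptyset\in K$, we have $u(\sigma)\in\sigma$. Let $j(\sigma)$ be the index of the interval that contains the face $\sigma\cap[u(\sigma)-1]$, and put
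$$
Q_{u,j}:=\{\sigma\in N(K): u(\sigma)=u,\ j(\sigma)=j\}\,.
$$

\begin{lemma}\label{pieces}
The families $Q_{u,j}$, ordered lexicographically by $(u,j)$, form an admissible partition of $N(K)$. If $Q_{u,j}\neq\emptyset$, then $A_j\subseteq[u-1]$, $u\notin B_j$, and
\begin{equation}\label{piece}
Q_{u,j}=\{F\cup\tau\cup\zeta:\ \tau\in 2^W\setminus K(F,W),\ \zeta\subseteq[n]\setminus[u]\}\,,
\end{equation}
where $F:=A_j\cup\{u\}$ and $W:=(B_j\cap[u-1])\setminus A_j$.
\end{lemma}

\begin{proof}
Let $\sigma\subseteq\sigma'$ be non-faces. Then $u(\sigma')\leq u(\sigma)$. If both are equal to $u$, then $\sigma\cap[u-1]\subseteq\sigma'\cap[u-1]$ are faces of $K$, so $j(\sigma')\leq j(\sigma)$. This proves admissibility.

Now let $\sigma\in Q_{u,j}$. We have $A_j\subseteq\sigma\cap[u-1]\subseteq B_j$. If $u$ were in $B_j$, the non-face $\sigma\cap[u]$ would be contained in the face $B_j$. Finally, a set $\sigma$ belongs to $Q_{u,j}$ exactly when $\sigma\cap[u-1]=A_j\cup\tau$ for some $\tau\subseteq W$, $u\in\sigma$, and $F\cup\tau\notin K$. This is (\ref{piece}).
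\end{proof}

Each piece is thus described by the non-faces of another complex. The point is that both parameters have decreased.

\begin{lemma}\label{drop}
Assume that $Q_{u,j}\neq\emptyset$, and let $\Lambda:=K(F,W)$ with $F$ and $W$ as in Lemma~\ref{pieces}. Then:
\begin{enumerate}
\item\label{dropd} $\Lambda$ has a $(d-1)$-sequence;
\item\label{droph} $h(\Lambda)\leq h(K)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{dropd}): Suppose that $F\cup\tau\in[A_i,B_i]$ for some $\tau\subseteq W$. We claim that $u\in A_i$. Otherwise the set $(F\cup\tau)\setminus\{u\}=A_j\cup\tau$ also lies in $[A_i,B_i]$. Since it lies in $[A_j,B_j]$ and the intervals are disjoint, $i=j$. But then $u\in B_j$, contradicting Lemma~\ref{pieces}. Hence all the bottoms $A_i\setminus F$ in Lemma~\ref{rules}(\ref{minor}) have at most $d-1$ elements.

(\ref{droph}): Let $\tau$ be a minimal non-face of $\Lambda$; there is one by (\ref{piece}). Then $F\cup\tau$ contains a minimal non-face $E$ of $K$, and $u\in E$ because $A_j\cup\tau\in K$. The set $E\cap\tau$ is a non-face of $\Lambda$, so $\tau\subseteq E\setminus\{u\}$.
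\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The second inequality is clear from the definition of $\varphi$. We prove the first by induction on $d$. If $K$ is void or $K=2^V$, then $N(K)$ is the interval $[\emptyset,V]$ or is empty, and $c(N(K))=0$. This covers the cases $d=-1$ and $h=0$.

In the remaining cases, Lemma~\ref{drop} lets us apply the induction hypothesis to the complex $\Lambda$ of each nonempty piece. By (\ref{piece}), Lemma~\ref{rules}(\ref{lift}) and (\ref{recursion}),
$$
c(Q_{u,j})\leq |F|+c(N(\Lambda))\leq d+1+\varphi(d-1,h-1)=\varphi(d,h)\,.
$$
Lemma~\ref{pieces} and Lemma~\ref{rules}(\ref{refine}) finish the proof.
\end{proof}

\begin{remark}
Lemma~\ref{drop}(\ref{dropd}) is a combinatorial form of a familiar principle of linear programming: when a new constraint violates the current optimum, it belongs to the new basis. This principle drives the recursions in \cite{Sei} and \cite{SW}. The quadratic bound also has an analogue for Boolean functions, where unambiguous certificates of size $d$ yield decision trees of depth at most $d^2$ (see for example \cite{GPW}). That result does not apply directly here, since membership in $[A,B]$ imposes an unbounded number of conditions outside $B$.
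\end{remark}

\section{Collapsibility of unions, projections and tolerance complexes}\label{main}

We can now state our main results. The first two are the counterparts, for the collapsibility number, of the union inequality in (\ref{KM}) and of Theorem~\ref{KMproj}.

\begin{theorem}\label{union}
For any complexes $Y_1,\ldots,Y_r$ on $V$,
$$
C(Y_1\cup\cdots\cup Y_r)\leq C(Y_1)+\sum_{i=2}^r\binom{C(Y_i)+2}{2}\,.
$$
If $Y_i$ is flag, its binomial coefficient can be replaced by $2C(Y_i)+1$.
\end{theorem}

\begin{theorem}\label{projection}
If $\pi$ is an $r$-projection of a $d$-collapsible complex $X$, with $r\geq 1$, then
$$
C(\pi(X))\leq r!\,(d+1)^r-1\,.
$$
\end{theorem}

The third one concerns the tolerance complex of a complex $K$ on $V$,
$$
\Tol_t(K):=\{\sigma\subseteq V:\ \sigma\setminus T\in K\text{ for some }T\subseteq V\text{ with }|T|\leq t\}\,.
$$
For $d,t\geq1$, put
$$
\kappa(d,t):=\min\left\{\binom{d+t+1}{t},\ (d+3)\,d!\,(2t+1)^d\right\}.
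$$

\begin{theorem}\label{tolerance}
Let $d,t\geq1$. If $K$ is $d$-collapsible, then
$$
C(\Tol_t(K))\leq d+t+\binom{d+2}{2}\kappa(d,t)\,.
$$
For fixed $d$, the maximum of $C(\Tol_t(K))$ over all $d$-collapsible complexes $K$ is $\Theta(t^d)$.
\end{theorem}

Theorems~\ref{union} and~\ref{projection} need no further preparation.

\begin{proof}[Proof of Theorem~\ref{union}]
For $i\geq 2$, let $f_i$ be the term that corresponds to $Y_i$ in the statement. Then $C(Y_i)\leq f_i$. Moreover $c(N(Y_i))\leq f_i$ by Theorem~\ref{key}, where in the flag case we use $\varphi(d,2)=2d+1$. The families
$$
Q_i:=Y_i\cap N(Y_{i+1})\cap\cdots\cap N(Y_r)\qquad(1\leq i\leq r)
$$
partition the union. This partition is admissible, because a set that contains a member of $Q_i$ cannot belong to $Y_j$ for $j>i$. By Lemma~\ref{rules}(\ref{meet}),
$$
c(Q_i)\leq C(Y_i)+f_{i+1}+\cdots+f_r\leq C(Y_1)+f_2+\cdots+f_r\,,
$$
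and Lemma~\ref{rules}(\ref{refine}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projection}]
A $0$-collapsible complex is void or a simplex, and so is its image. We may therefore assume that $d\geq1$, and we argue by induction on $r$. If $r=1$, then $\pi$ is injective on the vertices that occur in faces of $X$, and $C(\pi(X))=C(X)\leq d$.

Let $r\geq 2$ and $e:=(r-1)!\,(d+1)^{r-1}$. Take a $d$-sequence $([A_j,B_j])_j$ for $X$ and the complexes $X_j$ of Remark~\ref{dictionary}. The families $Q_j:=\pi(X_{j-1})\setminus\pi(X_j)$ form an admissible partition of $\pi(X)$. Fix $j$ and set
$$
F:=\pi(A_j)\,,\qquad U:=\pi(B_j)\setminus F\,,\qquad\Lambda:=\pi(X_j)(F,U)\,.
$$
Since $\pi$ maps $[A_j,B_j]$ bijectively onto $[F,F\cup U]$,
\begin{equation}\label{projpiece}
Q_j=\{F\cup\tau:\tau\in 2^U\setminus\Lambda\}\,.
\end{equation}

We claim that $\Lambda$ is the image of a $d$-collapsible complex under an $(r-1)$-projection. Let $F_1,\ldots,F_k$ be the lifts of $F$ in $X_j$, where possibly $k=0$. Place copies of the complexes $X_j(F_i,\pi^{-1}(U))$ on pairwise disjoint sets, and let $Z$ be their union. By parts (\ref{minor}) and (\ref{disjoint}) of Lemma~\ref{rules}, $Z$ is $d$-collapsible. The map induced by $\pi$ is injective on the faces of $Z$ and sends $Z$ onto $\Lambda$. The lifts in $Z$ of a nonempty set $\tau\subseteq U$ correspond bijectively to the lifts of $F\cup\tau$ in $X_j$. There are at most $r-1$ of those, since $F\cup\tau$ has one more lift in $[A_j,B_j]$. This proves the claim.

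By induction $C(\Lambda)\leq e-1$, and by Theorem~\ref{KMproj} and (\ref{helly}) we have $h(\Lambda)\leq(r-1)(d+1)$. Theorem~\ref{key}, together with (\ref{projpiece}) and Lemma~\ref{rules}(\ref{lift}), now gives
$$
c(Q_j)\leq d+(r-1)(d+1)e\leq r(d+1)e-1=r!\,(d+1)^r-1\,.
$$
We conclude with Lemma~\ref{rules}(\ref{refine}).
\end{proof}

This yields a version of Wegner's theorem for the families considered by Amenta \cite{Ame}.

\begin{corollary}
Let $\mathcal F$ be a finite family of subsets of $\R^d$ such that the intersection of each nonempty subfamily is a union of at most $r$ pairwise disjoint closed convex sets. Then the nerve of $\mathcal F$ is $(r!\,(d+1)^r-1)$-collapsible.
\end{corollary}

\begin{proof}
Take one vertex for each pair consisting of a member of $\mathcal F$ and one of its connected components, and let $X$ be the nerve of these components. They are convex, so $X$ is $d$-collapsible \cite{Weg}. Send each pair to its member of $\mathcal F$. This map is injective on faces, and the image of $X$ is the nerve of $\mathcal F$. The lifts of a nonempty subfamily correspond to the connected components of its intersection, so Theorem~\ref{projection} applies.
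\end{proof}

For Theorem~\ref{tolerance} we need two classical results on finite sets.
\begin{itemize}
\item (Frankl \cite{Fra}, Kalai \cite{Kal}.) Let $E_1,\ldots,E_s$ have size at most $a$ and $T_1,\ldots,T_s$ have size at most $b$. If $E_i\cap T_i=\emptyset$ for all $i$, and $E_j\cap T_i\neq\emptyset$ for all $j<i$, then $s\leq\binom{a+b}{b}$.
\item (Erd\H{o}s and Rado \cite{ER}.) Among more than $d!\,(k-1)^d$ distinct sets of size $d$, there are $k$ whose pairwise intersections all coincide.
\end{itemize}

A set is a non-face of $\Tol_t(K)$ exactly when the non-faces of $K$ that it contains cannot all be met by $t$ elements. We will collect such non-faces one at a time, and we will only have to pay for those that bring a new element.

\begin{definition}
Fix $d,t\geq1$. A {\it run} of length $s\geq0$ is a sequence $T_1,E_1,\ldots,T_s,E_s$ of subsets of $V$ such that, for every $i$,
$$
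|T_i|\leq t,\quad 1\leq|E_i|\leq d+1,\quad E_i\cap T_i=\emptyset,\quad E_j\cap T_i\neq\emptyset\ \text{ for all }j<i\,.
$$
Step $i$ is {\it fresh} if $E_i\not\subseteq E_1\cup\cdots\cup E_{i-1}$. A {\it transversal} of the run is a subset of $V$ with at most $t$ elements that meets each of $E_1,\ldots,E_s$.
\end{definition}

The exchange argument in the next lemma is the crown reduction used in Abu-Khzam's kernel for the hitting set problem \cite{Abu}.

\begin{lemma}\label{search}
One can select a transversal for each run that has one, in such a way that the following holds. If every $T_i$ in a run is the selected transversal of its first $i-1$ steps, then the run has at most $\kappa(d,t)$ fresh steps.
\end{lemma}

\begin{proof}
Every run has length at most $\binom{d+t+1}{t}$ by the theorem of Frankl and Kalai. It remains to obtain the bound $(d+3)\nu$, where $\nu:=d!\,(2t+1)^d$. We begin with a property of all runs.

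\smallskip
$(*)$ {\it Let $J$ be a set of steps and let $u_i\in E_i$, for $i\in J$, be distinct elements. If the nonempty sets among the $S_i:=E_i\setminus\{u_i\}$ are distinct, then $|J|\leq\nu$.}

\smallskip
Indeed, enlarge each $S_i$ to size $d$ using new elements of its own. The enlarged sets are distinct, and their pairwise intersections are unchanged. If $|J|>\nu$, the theorem of Erd\H{o}s and Rado gives $2t+2$ steps in $J$ whose sets $S_i$ pairwise intersect in the same set $Y$. Let $l$ be the last of these steps. The set $T_l$ avoids $Y\subseteq E_l$. So, for each of the other $2t+1$ steps $i$, it meets $S_i\setminus Y$ or contains $u_i$. The sets $S_i\setminus Y$ are disjoint and the $u_i$ are distinct, so each alternative occurs at most $t$ times. This contradiction proves $(*)$.

\smallskip
Given a run, define sets $D_0\subseteq D_1\subseteq\cdots$ starting from $D_0:=\emptyset$. Call step $i$ {\it large} if $|E_i\setminus D_{i-1}|\geq2$, or if $E_i$ consists of one element outside $D_{i-1}$. Put $D_i:=D_{i-1}\cup E_i$ if step $i$ is large, and $D_i:=D_{i-1}$ otherwise. For each large step choose $u_i\in E_i\setminus D_{i-1}$. These elements are distinct. The set $E_i\setminus\{u_i\}$ is either empty or not contained in $D_{i-1}$, whereas $D_{i-1}$ contains the sets of all earlier large steps. By $(*)$, there are at most $\nu$ large steps.

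For $j\leq i$, either $E_j\subseteq D_i$, or $E_j=S\cup\{u\}$ with $\emptyset\neq S\subseteq D_i$ and $u\notin D_i$. Let $G_i$ be the bipartite graph that has an edge between the element $u$ and the set $S$ for each $E_j$ of the second kind, and no isolated vertices. Its matching number $\mu_i$ is at most $\nu$, again by $(*)$.

\smallskip
We now select a transversal for a run of length $i$ that has a transversal $T$. Fix a maximum matching $M$ of $G_i$, and mark the vertices that can be reached by an $M$-alternating path starting at an unmatched set. Let $\mathcal S$ be the family of unmarked sets and $U$ the set of unmarked elements. The following facts are standard consequences of the maximality of $M$:
\begin{itemize}
\item all the neighbors of an element of $U$ are in $\mathcal S$;
\item every $S\in\mathcal S$ is matched to an element $u_S\in U$;
\item every marked set is left unmatched by some maximum matching.
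\end{itemize}
Form $T^*$ from $T\setminus U$ by adding one element of $S$ for each $S\in\mathcal S$ with $u_S\in T$. Then $|T^*|\leq|T|\leq t$. The set $T^*$ meets every $S\in\mathcal S$: if $u_S\notin T$, then $T$ meets $S$, which is disjoint from $U$. A set $E_j$ that meets $U$ contains a member of $\mathcal S$, and any other $E_j$ meets $T\setminus U$. So $T^*$ is a transversal, and it is the one we select.

\smallskip
Consider a run that follows these selections, and suppose that its step $i+1$ is fresh but not large. Then $D_{i+1}=D_i$ and $E_{i+1}=S\cup\{u\}$, where $\emptyset\neq S\subseteq D_i$ and $u$ lies in no earlier $E_j$. Since $S$ avoids $T_{i+1}=T^*$, we have $S\notin\mathcal S$. Hence some maximum matching of $G_i$ does not use $S$, and adding the edge between $u$ and $S$ shows that $\mu_{i+1}\geq\mu_i+1$.

A step that is not large deletes no edge from the graph. A large step only deletes the edges at the elements it adds to $D_i$, so it lowers the matching number by at most $d+1$. Since $\mu_0=0$ and $\mu_i\leq\nu$ for all $i$, there are at most $\nu+(d+1)\nu$ steps that are fresh but not large. Adding the large ones, we get at most $(d+3)\nu$ fresh steps.
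\end{proof}

\begin{lemma}\label{tolnonfaces}
If $K$ is $d$-collapsible and $d,t\geq1$, then
$$
c(N(\Tol_t(K)))\leq\binom{d+2}{2}\kappa(d,t)\,.
$$
\end{lemma}

\begin{proof}
Write $N:=N(\Tol_t(K))$, $f:=\binom{d+2}{2}$ and $\kappa:=\kappa(d,t)$. If $K$ is void, then $N=2^V$ and $c(N)=0$. Otherwise each minimal non-face of $K$ has between $1$ and $d+1$ elements, by (\ref{helly}). Consider the runs that follow the selections of Lemma~\ref{search} and in which every $E_i$ is a minimal non-face of $K$. We claim that if such a run has length $s$ and $k$ fresh steps, and if $P=[A,B]$ is an interval with $E:=E_1\cup\cdots\cup E_s\subseteq A$, then
\begin{equation}\label{claim}
c(P\cap N)\leq|A|+(\kappa-k)f\,.
\end{equation}
The lemma is the case of the empty run and $P=2^V$. The lengths of runs are bounded, so we may prove (\ref{claim}) by downward induction on $s$. Note that $k\leq\kappa$.

If the run has no transversal, then for every $\sigma\in P$ and every $T$ with $|T|\leq t$, the set $\sigma\setminus T$ contains some $E_i$. Thus $P\subseteq N$ and $c(P\cap N)\leq|A|$.

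Otherwise let $T$ be the selected transversal. If $E\setminus T\notin K$, extend the run by $T$ and a minimal non-face contained in $E\setminus T$. The new step is not fresh, and (\ref{claim}) follows from the induction hypothesis with the same $P$.

Suppose finally that $E\setminus T\in K$. The family $R:=\{\sigma\subseteq V:\sigma\setminus T\notin K\}$ contains $N$. It has an $f$-sequence $([A_l,B_l])_l$, by Theorem~\ref{key} applied to $K(\emptyset,V\setminus T)$ and by parts (\ref{minor}) and (\ref{lift}) of Lemma~\ref{rules}. Set $P_l:=P\cap[A_l,B_l]$, so that the families $P_l\cap N$ form an admissible partition of $P\cap N$. If $P_l$ is nonempty, it is an interval with bottom $A\cup A_l$. Since $A_l\in R$, the set $A_l\setminus T$ contains a minimal non-face of $K$, and we extend the run by $T$ and this non-face. The new step is fresh because $E\setminus T\in K$. By induction,
$$
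c(P_l\cap N)\leq|A|+f+(\kappa-k-1)f\,,
$$
and (\ref{claim}) follows from Lemma~\ref{rules}(\ref{refine}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tolerance}]
Take a $d$-sequence $([A_j,B_j])_j$ for $K$ and the $d$-collapsible complexes $K_j$ of Remark~\ref{dictionary}. The families $Q_j:=\Tol_t(K_{j-1})\setminus\Tol_t(K_j)$ form an admissible partition of $\Tol_t(K)$. A set can be brought into $[A_j,B_j]$ by deleting at most $t$ elements exactly when it belongs to
$$
R_j:=\{\sigma\subseteq V: A_j\subseteq\sigma,\ |\sigma\setminus B_j|\leq t\}\,.
$$
Hence $Q_j=R_j\cap N(\Tol_t(K_j))$. The intervals $[A_j\cup T,B_j\cup T]$, with $T\subseteq V\setminus B_j$ and $|T|\leq t$, form a $(d+t)$-sequence for $R_j$ when listed by decreasing $|T|$. The upper bound now follows from Lemma~\ref{tolnonfaces} and parts (\ref{refine}) and (\ref{meet}) of Lemma~\ref{rules}. It is $O(t^d)$ for fixed $d$, and the next example provides a lower bound of the same order.
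\end{proof}

\begin{example}\label{lower}
Let $d,t\geq1$ and let $G$ be a set with $d+t$ elements. Take a new element $p_S$ for each $d$-subset $S$ of $G$, denote by $P$ the set of these elements, and put $V:=G\cup P$. Let $K$ be the union of the intervals
$$
[S,\ S\cup(P\setminus\{p_S\})]\quad(|S|=d)\qquad\text{and}\qquad[S,\ S\cup P]\quad(|S|<d),
$$
where $S\subseteq G$. This is a complex, and listing the intervals by decreasing $|S|$ shows that it is $d$-collapsible. Every face misses at least $t+1$ elements of $V$. Every element of $V$ lies in some set $(G\setminus S)\cup\{p_S\}$, which has $t+1$ elements and is the complement of a face. So $V$ is a minimal non-face of $\Tol_t(K)$, and (\ref{helly}) gives
$$
C(\Tol_t(K))\geq\binom{d+t}{d}+d+t-1\,.
$$

The number $\eta(d+1,t+1)$ in (\ref{KLconj}) is the largest number of vertices of a $(d+1)$-uniform hypergraph without isolated vertices whose covering number is $t+1$ and decreases when any edge is deleted. The sets $S\cup\{p_S\}$ form a standard example of such a hypergraph, so $\eta(d+1,t+1)\geq\binom{d+t}{d}+d+t$. Consequently, the bound in Theorem~\ref{tolerance} exceeds $\eta(d+1,t+1)$ by at most a factor depending only on $d$. It also exceeds it by at most the factor $(d+2)(d+t+1)/2$, because
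$$
\binom{d+2}{2}\binom{d+t+1}{t}=\frac{(d+2)(d+t+1)}{2}\binom{d+t}{d}\,.
$$
\end{example}

\begin{remark}
For fixed $C(Y_2)$, the bound on $C(Y_1\cup Y_2)$ in Theorem~\ref{union} is best possible up to an additive constant. Indeed, let $V$ be the disjoint union of $E_1$ and $E_2$, with $|E_1|=a+1$ and $|E_2|=b+1$, and let $Y_i$ be the complex whose only minimal non-face is $E_i$. Then $C(Y_1)=a$, $C(Y_2)=b$ and $C(Y_1\cup Y_2)=a+b+1$. We have no example that requires the quadratic term.
\end{remark}

\section{Stanley depth of monomial ideals}\label{stanley}

Let $R:=\K[x_1,\ldots,x_n]$ be a polynomial ring over a field, and let $M$ be a monomial ideal of $R$ or the quotient by one. A {\it Stanley decomposition} writes $M$, as a multigraded vector space, as a finite direct sum of free modules $m\,\K[Z]$, where $m$ is a monomial and $Z$ is a set of variables. The {\it Stanley depth} $\sdepth(M)$ is the maximum, over all such decompositions, of the least $|Z|$. The {\it Stanley projective dimension} is $\spd(M):=n-\sdepth(M)$.

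For the usual projective dimension one has $\pd(R/I)=\pd(I)+1$. This fails for $\spd$: the ideal $\mathfrak m=(x_1,\ldots,x_n)$ has $\spd(\mathfrak m)=\lfloor n/2\rfloor$ by \cite{BHKTY}, while $\spd(R/\mathfrak m)=n$. Nevertheless, there is a bound that does not involve $n$.

\begin{proposition}\label{spd}
For any nonzero proper monomial ideals $I$ and $J$ of $R$,
$$
\spd(R/I)\leq\binom{\spd(I)+2}{2}\qquad\text{and}\qquad\spd(I+J)\leq\spd(J)+\binom{\spd(I)+2}{2}\,.
$$
\end{proposition}

\begin{proof}
Polarization raises the Stanley depth of an ideal, and of its quotient, by the number of added variables \cite{IKM}. So does adjoining unused variables \cite{HVZ}. Neither operation changes $\spd$. Polarizing $I$, $J$ and $I+J$ in a common ring, we may assume that $I$ and $J$ are squarefree.

For $Q\subseteq2^{[n]}$, define $p(Q)$ like $c(Q)$ but without requiring the partition to be admissible. Let $K_I$ be the complex of the sets $\sigma\subseteq[n]$ such that $\prod_{i\notin\sigma}x_i\in I$. By \cite{HVZ}, the Stanley depth of $I$ is the maximum, over the partitions into intervals $[A,B]$ of the family of supports of squarefree monomials in $I$, of the least $|B|$. The same holds for $R/I$ with the monomials outside $I$. Taking complements, we get
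$$
\spd(I)=p(K_I)\qquad\text{and}\qquad\spd(R/I)=p(N(K_I))\,.
$$

In parts (\ref{refine})--(\ref{lift}) of Lemma~\ref{rules} and in section~\ref{nonfaces}, the admissibility of the given partitions serves only to prove the admissibility of the new ones. In particular, Lemma~\ref{drop}(\ref{dropd}) uses only that the intervals are disjoint. The same proofs thus give $p(N(K))\leq\binom{p(K)+2}{2}$ for every complex $K$, which is the first inequality. They also give $p(Q\cap Q')\leq p(Q)+p(Q')$. The second inequality follows, since $K_{I+J}=(K_J\cap N(K_I))\sqcup K_I$.
\end{proof}

\begin{example}
Suppose that $I$ has linear quotients with respect to an ordering $m_1,\ldots,m_s$ of its minimal generators by nondecreasing degree. This means that each ideal $(m_1,\ldots,m_{j-1}):m_j$ is generated by a set $X_j$ of variables. Then $\pd(I)=\max_j|X_j|$ by \cite{HT}, and $I=\bigoplus_jm_j\,\K[x_i:x_i\notin X_j]$ is a Stanley decomposition. Hence $\spd(I)\leq\pd(I)$, and Proposition~\ref{spd} gives
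$$
\sdepth(R/I)\geq n-\binom{\pd(R/I)+1}{2}\,.
$$
\end{example}

\end{document}
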